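# Optomechanical photon blockade without resolved sidebands

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the two-photon correlation $g^{(2)}(0)$ of a weakly driven optomechanical cavity in the limit of large single-photon coupling $g_0$. For any ratio of the cavity linewidth $\kappa$ to the mechanical frequency $\omega_m$, any temperature and any mechanical quality factor, $g^{(2)}(0)$ tends to zero as $g_0^{-1/3}$, with a prefactor that we find exactly. The recoil from the first photon detunes the cavity before a second one can enter, so sideband resolution is not required. For a single undamped mode we show that no detuning improves on this law, and that for $\kappa\ge\omega_m$ complete blockade is approached if and only if $g_0\omega_m^2/\kappa^3\to\infty$.

---

Radiation pressure makes the photons in a cavity with a movable mirror interact, and a sufficiently strong interaction lets them pass only one at a time. The theory of this photon blockade in optomechanical systems (OMS) is due to Rabl [1]; see also Ref. [2]. Rabl derived the weak-drive correlation function and drew two conclusions from approximations to it and from its numerical evaluation. First, antibunching needs $\kappa<\omega_m$, essentially regardless of $g_0$. Second, the blockade reaches $g^{(2)}(0)\approx20(\kappa/\omega_m)^2$ at $g_0\approx\omega_m/2$ and does not improve significantly at larger coupling.

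Later work treated delayed correlations [3], two-photon scattering [4] and mechanical dissipation at ultrastrong coupling [5]. For strong coupling with unresolved sidebands, the transmitted light was found to be bunched [6]. Better antibunching has been sought by changing the setup, with additional optical modes [7–9], parametric driving [10] or shaped pulses [11]. Sideband resolution continues to be treated as a requirement for the basic effect [12].

In this work we keep the original setup, with one cavity mode and one weak monochromatic laser, and show that both conclusions fail at large coupling. We obtain the exact asymptotic form of $g^{(2)}(0)$ and a matching lower bound over all detunings. To our knowledge neither has been given before. The main text contains the derivation, and the appendices bound every neglected term.

***Model.*** We use the Hamiltonian of Ref. [1], with $\hbar=k_B=1$,

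$$H=\sum_k\omega_kb_k^\dagger b_k+(X-\Delta_0)c^\dagger c+i\mathcal E(c^\dagger-c),\qquad X=\sum_kg_k(b_k+b_k^\dagger).\tag{1}$$

Here $\Delta_0$ is the detuning of the laser from the bare cavity, and the cavity field decays at the rate $\kappa$. The mechanical modes have temperature $T$ and spectral density $J(\omega)=\frac\pi2\sum_kg_k^2\delta(\omega-\omega_k)$. Two moments of $J$ will matter,

$$\sigma^2=\frac2\pi\int_0^\infty\! d\omega\,J\coth\frac{\omega}{2T},\qquad \mu=\frac2\pi\int_0^\infty\! d\omega\,\omega J .\tag{2}$$

The first is the variance of the cavity frequency. The second measures the acceleration of the mirror by one photon. We set

$$\tau=\mu^{-1/3},\qquad \Lambda=\kappa\sigma\tau^2,\qquad x=\Delta_0/\sigma,$$

and consider two cases.

**(a) Continuous spectrum.** Here $J=\lambda^2J_0$, where $J_0\ge0$ is any fixed nonzero function for which both moments are finite. This includes the Ohmically damped resonator of Ref. [1] at every finite quality factor $Q$.

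**(b) One undamped mode.** The mode has coupling $g_0$ and thermal occupation $N$. We write $\lambda=\eta=g_0/\omega_m$, so that

$$\sigma=g_0\sqrt{2N+1},\qquad \mu=g_0^2\omega_m,\qquad \Lambda=\sqrt{2N+1}\,\frac{\kappa}{\omega_m}\,\eta^{-1/3}.$$

By the *recoil limit* we mean $\lambda\to\infty$ at fixed $T$, with $\kappa\tau\to0$. The linewidth may be fixed or may vary with $\lambda$. In case (a) we assume $\kappa\ge\kappa_0$ for some fixed $\kappa_0>0$. The symbol $o(1)$ refers to this limit and is uniform for bounded $x$.

As in Ref. [1], the drive is sent to zero first. We treat temperature by thermofield doubling [13]. Each mode is replaced by two modes in their vacuum, with frequencies $\pm\omega_k$ and couplings $g_k\sqrt{N_k+1}$ and $g_k\sqrt{N_k}$, where $N_k$ is its thermal occupation. This leaves all correlation functions of $X(t)$ unchanged.

Denote the new operators, frequencies and couplings by $a_l$, $w_l$ and $v_l$, and their joint vacuum by $|0\rangle$. With $n$ photons present, the mechanical Hamiltonian and its resolvent are

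$$K_n=\sum_lw_la_l^\dagger a_l+n(X-\Delta_0),\qquad R_n=(n\kappa+iK_n)^{-1}.\tag{3}$$

To leading order in $\mathcal E$, quantum jumps do not contribute, and the stationary $n$-photon amplitudes obey $(n\kappa+iK_n)\psi_n=\sqrt n\,\mathcal E\psi_{n-1}$ with $\psi_0=|0\rangle$. Put $\psi=R_1|0\rangle$. The photon number in units of $\mathcal E^2/\kappa^2$ and the correlation function are then

$$S=\kappa^2\|\psi\|^2,\qquad g^{(2)}(0)=\frac{4\|R_2\psi\|^2}{\|\psi\|^4}.\tag{4}$$

Using $R_n^\dagger R_n=(R_n+R_n^\dagger)/2n\kappa$, these expressions become the time integrals of Ref. [1].

***Displaced oscillator states.*** Each $K_n$ describes oscillators displaced by $-n\xi_l$, where $\xi_l=v_l/w_l$. For one mode and a coherent state of real amplitude $\alpha$, the standard solution [14] is

$$e^{-iK_nt}|\alpha\rangle=e^{i[n\Delta_0t+n^2\xi^2wt-n\xi(\alpha+n\xi)\sin wt]}\,\big|(\alpha+n\xi)e^{-iwt}-n\xi\big\rangle .\tag{5}$$

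We apply Eq. (5) twice. First take $n=1$, $\alpha=0$ and time $t$. Then take $n=2$, $\alpha=-2\xi[1-\cos(wt/2)]$ and time $t/2$. Both evolutions end at the amplitude $-\xi(1-e^{-iwt})$, and their phases differ by $\xi^2(wt-\sin wt)$.

Let $\Phi(t)$ be the multimode coherent state with amplitudes $-2\xi_l[1-\cos(w_lt/2)]$. We obtain the exact identity

$$e^{-iK_1t}|0\rangle=e^{-i\theta(t)}e^{-iK_2t/2}\,\Phi(t),\qquad \theta(t)=\frac2\pi\int_0^\infty\! d\omega\,J\,\frac{\omega t-\sin\omega t}{\omega^2}.\tag{6}$$

These amplitudes are bounded by $|v_l t|$, so the identity carries over to a continuum. It follows that

$$\psi=\int_0^\infty dt\;e^{-\kappa t-i\theta(t)-iK_2t/2}\,\Phi(t).\tag{7}$$

Equation (7) expresses the one-photon state through the two-photon Hamiltonian, which is the form needed to apply $R_2$.

The phase $\theta$ does not depend on temperature, and $\theta\simeq\mu t^3/6$ at short times. Its meaning is that, a time $t$ after a photon has entered, the accelerating mirror has shifted the cavity by $2\theta'\simeq\mu t^2$. This closes the cavity to a second photon after a time of order $\tau$.

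***Excitation spectrum.*** For any state $f$,

$$\|R_nf\|^2=\frac1{2n\kappa}\int_{-\infty}^\infty ds\,e^{-n\kappa|s|}\langle f|e^{-iK_ns}|f\rangle.\tag{8}$$

By Eq. (5), the correlation function for $f=|0\rangle$ is

$$\exp\Big[in\Delta_0s-n^2\sum_l\xi_l^2(1-e^{-iw_ls}-iw_ls)\Big].$$

At $s=y/\sigma$ it tends to $e^{inxy-n^2y^2/2}$. In case (a) this peak is the only contribution, and Eq. (A2) justifies taking the limit under the integral. In case (b) the peak recurs after each mechanical period; this case is treated in Appendix B. For $n=1,2$ the result is

$$\|R_n|0\rangle\|^2=\sqrt{\frac\pi2}\,\frac{e^{-x^2/2}}{n^2\kappa\sigma}\,P(q_n)\,[1+o(1)],\qquad P(q)=\frac{1-|q|^2}{|1-q|^2}.\tag{9}$$

In case (a), $q_n=0$. In case (b), with $\Delta_g=g_0^2/\omega_m$,

$$q_n=\exp\big[2\pi n(i\Delta_0+in\Delta_g-\kappa)/\omega_m\big].\tag{10}$$

We write $r=|q_1|$. For $n=1$, Eq. (9) is the familiar sideband comb under a Gaussian envelope [1,2,15]. We will drive near the center of this envelope, that is, near phonon sideband number $\eta^2$. There the excitation falls only as $1/g_0$, whereas the zero-phonon line is exponentially weak.

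***Photon correlations.*** The operator $R_2$ selects energies $|K_2|\ll1/\tau$. At these energies the integral in Eq. (7) is dominated by times of order $\tau$, during which $\Phi(t)$ is still close to $|0\rangle$. What remains is

$$\int_0^\infty dt\,e^{-i\mu t^3/6}=c_0\tau e^{-i\pi/6},\qquad c_0=6^{1/3}\,\Gamma(4/3).$$

This is an Airy-type integral, as is usual for a transition at a classical turning point [16].

In case (b) the mirror returns to its starting point. The $m$th return contributes $q_1^m$ times the same integral taken over the whole real line, which equals $\sqrt3\,c_0\tau$. Summing over the returns gives

$$R_2\psi=c_0\tau e^{-i\pi/6}\,\frac{1+e^{i\pi/3}q_1}{1-q_1}\,R_2|0\rangle+\varrho,\qquad \|\varrho\|=o(1)\,\frac{\tau\|R_2|0\rangle\|}{|1-q_1|}.\tag{11}$$

The bound on $\varrho$ is proved in Appendices A and B.

Inserting Eqs. (9) and (11) into Eq. (4) yields our main result,

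$$\boxed{\,g^{(2)}(0)=C\,\frac{\kappa\sigma}{\mu^{2/3}}\;e^{\Delta_0^2/2\sigma^2}\,F\,[1+o(1)]\,}\tag{12}$$

where

$$C=\sqrt{\frac2\pi}\;6^{2/3}\,\Gamma(4/3)^2\approx2.10,\qquad F=P(q_2)\,\frac{|1-q_1|^2\,|1+e^{i\pi/3}q_1|^2}{(1-r^2)^2}.\tag{13}$$

In case (a), $F=1$. In case (b), Eq. (12) holds whenever $|1+e^{i\pi/3}q_1|$ stays away from zero. This covers all bounded $x$ if $\kappa\ge\kappa_0$. It also covers arbitrarily small $\kappa$ if the laser is on a sideband, so that $q_1>0$.

At fixed $\kappa$ and $T$, we thus have $g^{(2)}(0)\propto\lambda^{-1/3}\to0$ in both cases. No relation between $\kappa$ and the mechanical frequencies is needed.

We next derive a bound in the opposite direction, valid for a single mode at all parameter values. The Cauchy–Schwarz inequality gives

$$\|\psi\|^2\le\|(2\kappa-iK_2)\psi\|\,\|R_2\psi\|=\|(2\kappa+iK_2)\psi\|\,\|R_2\psi\|.$$

Since $K_2=2K_1-K_0$, we have $(2\kappa+iK_2)\psi=2|0\rangle-iK_0\psi$. The two terms are orthogonal because $K_0|0\rangle=0$. Hence

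$$g^{(2)}(0)\ge\big(1+\|K_0\psi\|^2/4\big)^{-1}.$$

In the coherent state $e^{-iK_1t}|0\rangle$, the operator $K_0$ has mean $4\Delta_g\sin^2(\omega_mt/2)\le\mu t^2$ and standard deviation $2\sigma|\sin(\omega_mt/2)|\le\sigma\omega_mt$. Integrating against $e^{-\kappa t}$ gives $\|K_0\psi\|\le2\mu/\kappa^3+\sigma\omega_m/\kappa^2$. Therefore, at every detuning,

$$g^{(2)}(0)\ge\left[1+\left(\frac{g_0^2\omega_m}{\kappa^3}+\frac{\sqrt{2N+1}\,g_0\omega_m}{2\kappa^2}\right)^2\right]^{-1}.\tag{14}$$

***Discussion.*** We now optimize over the detuning in case (b), for $\kappa\ge\kappa_0$. Appendix C shows that there are constants $c,x_0>0$ such that, in the recoil limit,

$$g^{(2)}(0)\ge c\,\min\{1,\Lambda e^{0.3x^2}\}\qquad\text{for all }|x|\ge x_0.\tag{15}$$

The factor $F$ is bounded above and below by positive constants. Equations (12) and (15) therefore give $\inf_{\Delta_0}g^{(2)}(0)\ge c'\min\{1,\Lambda\}$. If $\Lambda\to0$, they also show that the infimum is found at bounded $x$, where Eq. (12) applies.

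This gives a necessary and sufficient condition. At fixed $N$, along any sequence of parameters with $\kappa/\omega_m$ bounded away from zero,

$$\inf_{\Delta_0}g^{(2)}(0)\to0\quad\Longleftrightarrow\quad \frac{g_0\omega_m^2}{\kappa^3}\to\infty .\tag{16}$$

To see this, note that the right-hand condition means $\Lambda\to0$. It implies the recoil limit, so Eq. (12) proves sufficiency.

Conversely, suppose that the infimum tends to zero. Then the bracket in Eq. (14) must diverge. Because $g_0\omega_m/\kappa^2=(\mu/\kappa^3)^{1/2}(\omega_m/\kappa)^{1/2}$, this forces $\mu/\kappa^3\to\infty$, and hence also $\eta\to\infty$. We are again in the recoil limit, and the lower bound $c'\min\{1,\Lambda\}$ requires $\Lambda\to0$.

The optimal prefactor can also be found exactly. Shifting $\Delta_0$ by less than $\omega_m$ sets the phase of $q_1$ freely while keeping $x=o(1)$. The fractional part of $2\eta^2$ then sets the phase of $q_2=q_1^2e^{4\pi i\eta^2}$. The minimum of $P(q_2)$ is $\tanh(2\pi\kappa/\omega_m)$. For $q_1=re^{i(\varphi+\pi/3)}$ we have

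$$|1-q_1|^2|1+e^{i\pi/3}q_1|^2=\Big(2r\cos\varphi-\frac{1+r^2}{2}\Big)^2+\frac34(1-r^2)^2 .$$

Minimizing over $\varphi$ gives, at fixed $\kappa/\omega_m$ and $N$,

$$\liminf_{\eta\to\infty}\;\eta^{1/3}\inf_{\Delta_0}g^{(2)}(0)=C\sqrt{2N+1}\,\frac{\kappa}{\omega_m}\tanh\Big(\frac{2\pi\kappa}{\omega_m}\Big)\,h,\tag{17}$$

where

$$h=\begin{cases}3/4,& r\ge2-\sqrt3\quad(\kappa\lesssim0.21\,\omega_m),\\[2pt] (1-r+r^2)^2/(1-r^2)^2,&\text{otherwise.}\end{cases}$$

For $\kappa\gg\omega_m$, the factor $F$ is exponentially close to one, and the two cases take the same form,

$$g^{(2)}(0)\simeq2.10\,\frac{\kappa\sigma}{\mu^{2/3}}\qquad(\Delta_0=0).$$

For the single mode, antibunching at this detuning sets in at $g_0\simeq9.3\,(2N+1)^{3/2}\kappa^3/\omega_m^2$.

The bad-cavity formula of Ref. [1] reads $g^{(2)}(0)\simeq\sigma e^{x^2/2}/\sqrt{2\pi}\kappa$ in our notation, and predicts bunching that grows with the coupling. It treats the mirror as static and omits the cubic phase $\theta$. This requires $\kappa\tau\gg1$, which $\kappa\gg\omega_m$ alone does not ensure.

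For $\kappa\ll\omega_m$, we put the laser on a sideband with $x=o(1)$ and take $2\eta^2$ to be half an odd integer. Then $q_1=r$ and $q_2=-r^2$, and Eq. (12) becomes

$$g^{(2)}(0)\simeq9.90\,\sqrt{2N+1}\,\Big(\frac{\kappa}{\omega_m}\Big)^2\eta^{-1/3}.\tag{18}$$

At $T=0$ this improves on $20(\kappa/\omega_m)^2$ by a factor that grows without bound.

The improvement begins at moderate coupling. Take $T=0$ and $\kappa\to0$, with the laser on sideband $n$ and $2\eta^2$ not an integer. Then $\psi$ reduces to a single eigenstate of $K_1$, and Eq. (4) gives

$$g^{(2)}(0)\simeq\frac{\kappa^2}{\omega_m^2}\sum_{p\ge0}\frac{|\langle p|D(\eta)|n\rangle|^2}{|\langle n|D(\eta)|0\rangle|^2\,(n+\eta^2-p/2)^2},$$

where $D$ is the displacement operator. For $n=0$ and $\eta^2=1/4$ the sum is $20.1$, in agreement with Ref. [1]. For $n=2$ and $\eta^2=7/4$ it is

$$\sum_{p\ge0}\frac{(7/4)^{p-4}\,(p^2-9p/2+49/16)^2}{p!\,(15/4-p/2)^2}\approx12.6,$$

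of which the terms $p=6,7,8$ supply $1.10$, $7.19$ and $3.59$. Equation (18) would give $9.0$, so the corrections to the asymptotic law are still sizable at this coupling.

These results have limits. The exponent $1/3$ is small, and the couplings needed for $\kappa\gg\omega_m$ are very large. Equation (18) takes $Q\to\infty$ before $\eta\to\infty$; in the opposite order the returns are lost and $F=1$. Optimality over all detunings has been shown only in case (b) with $\kappa\ge\kappa_0$. Finally, everything here concerns weak driving and zero delay, and antibunching at zero delay can coexist with super-Poissonian counts over long times [3].

In summary, the recoil of the mirror produces a photon blockade that survives unresolved sidebands, mechanical damping and finite temperature. For any continuous spectral density, its strength is fixed by the two moments $\sigma$ and $\mu$. For a single mode the $g_0^{-1/3}$ law is optimal, and in a bad cavity the condition for blockade is $\kappa^3\ll g_0\omega_m^2$.

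---

***Appendix A: Continuous spectrum.*** We fix a unit of frequency independent of $\lambda$, so that $\sigma\propto\lambda$ and $\tau\propto\lambda^{-2/3}$. Put $u=(\kappa\lambda)^{-1/2}$. Constants implied by $\lesssim$ do not depend on $\lambda$, $\kappa$, $t$ or the parameter $A$ introduced below.

Let $C_l=\cos(w_lt/2)$ and $\tilde C_l=\cos(w_lt'/2)$. In the number basis of $K_2$, the state $\Phi(t)$ is coherent with amplitudes $2\xi_lC_l$. Therefore $\langle\Phi(t')|e^{-iK_2s}|\Phi(t)\rangle=e^{-Y}$, where

$$Y=\sum_l\xi_l^2\big[2(C_l-\tilde C_l)^2+4C_l\tilde C_l(1-e^{-iw_ls})-4iw_ls\big]-2i\Delta_0s.\tag{A1}$$

At $t'=t$ we have $\mathrm{Re}\,Y=8\sum_l\xi_l^2\cos^2(w_lt/2)\sin^2(w_ls/2)$.

Choose a compact interval of positive frequencies on which $J_0$ has nonzero weight. Consider the subset on which $|\cos(wt/2)|<\epsilon$ or $|\sin(ws/2)|<\epsilon\min(|s|,1)$. For small $\epsilon$ it has length $O(\epsilon)$, uniformly in $t$ and $s$. Since $J_0$ is integrable, we can fix $\epsilon$ so that this subset carries less than half of the weight.

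The same argument applies to $\theta'=\frac4\pi\int d\omega\,J\sin^2(\omega t/2)/\omega$. For $t\geq0$ we obtain

$$\mathrm{Re}\,Y\gtrsim\lambda^2\min(s^2,1),\qquad \theta'(t)\gtrsim\lambda^2\min(t^2,1),\qquad|\theta''(t)|\lesssim\lambda^2\min(t,1),\tag{A2}$$

where the last bound follows from $\theta''=\frac2\pi\int d\omega\,J\sin\omega t$. Since $|\langle0|e^{-iK_1s}|0\rangle|^4=|\langle0|e^{-iK_2s}|0\rangle|$, the first bound also controls $K_1$. Equation (8) now gives

$$\|\psi\|\lesssim u,\qquad\|R_2\Phi(t)\|\lesssim u,\qquad\langle0|(y^2+K_2^2)^{-1}|0\rangle\lesssim\frac1{y\lambda}\quad(y\ge\kappa_0).\tag{A3}$$

We also need a bound on $\Phi'(t)$. Define $\lambda^2\beta(t)^2=\sum_lv_l^2\sin^2(w_lt/2)$. The function $\beta$ is bounded. Moreover, $\beta(t)=o(\sqrt t)$ as $t\to0$, by dominated convergence, because $\sum_lv_l^2|w_l|<\infty$.

At $t'=t$, differentiating Eq. (A1) gives

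$$\partial_tY=\partial_{t'}Y=-\sum_l\frac{v_l^2}{w_l}\sin(w_lt)(1-e^{-iw_ls}),\qquad\partial_t\partial_{t'}Y=-\sum_lv_l^2\sin^2(w_lt/2)\,e^{-iw_ls}.$$

The Cauchy–Schwarz inequality gives $|\partial_tY|\le2|s|\sigma\lambda\beta$. Hence $|\partial_t\partial_{t'}e^{-Y}|\le\lambda^2\beta^2(1+4\sigma^2s^2)e^{-\mathrm{Re}\,Y}$, and Eq. (8) yields

$$\|R_2\Phi'(t)\|\lesssim u\lambda\beta(t).\tag{A4}$$

Now fix a large number $A$, and let $\Pi$ project onto $|K_2|\le A/\tau$. We split $R_2\psi$ into three parts.

*High energies.* By Eq. (A3), $\|R_2(1-\Pi)\psi\|\le\tau\|\psi\|/A\lesssim u\tau/A$.

*Low energies and $t>A\tau$.* The exponential in Eq. (7) has time derivative $-iB$ times itself, with $B=\theta'+K_2/2-i\kappa$. For large $A$, Eq. (A2) gives $|B|\ge\theta'/2$ on the range of $\Pi$. We integrate by parts once and use Eqs. (A3) and (A4). Up to a constant, this part is bounded by

$$\frac{u}{\theta'(A\tau)}+u\int_{A\tau}^\infty dt\,e^{-\kappa t}\left[\frac{|\theta''|}{\theta'^2}+\frac{\lambda\beta}{\theta'}\right]\lesssim\frac{u\tau}{A^2}+o(u\tau).$$

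Here we used $\int_{A\tau}^1dt\,\beta/(\lambda t^2)=o(\lambda^{-1}\tau^{-1/2})=o(\tau)$. The range $t>1$ contributes $O(u/\lambda)$.

*Low energies and $t\le A\tau$.* Integrating Eq. (A4) gives $\|R_2(\Phi(t)-|0\rangle)\|=o(u\lambda\tau^{3/2})=o(u)$. Next, the operator inequality

$$\big|(\Pi e^{-iK_2t/2}-1)R_2\big|^2\le\frac{c_A}{\tau^{-2}+K_2^2}$$

holds with a constant $c_A$ that depends only on $A$. By Eq. (A3), its expectation in $|0\rangle$ is $O(\tau/\lambda)=o(u^2)$. Finally, $\theta'''/\mu$ is continuous, independent of $\lambda$ and equal to one at $t=0$. Thus $e^{-\kappa t-i\theta(t)}=e^{-i(t/\tau)^3/6}+o(1)$.

Adding the three parts gives

$$R_2\psi=\tau\int_0^Ady\,e^{-iy^3/6}\,R_2|0\rangle+O(u\tau/A)+o(u\tau).$$

By Eq. (9), $\|R_2|0\rangle\|$ is of order $u$. Taking the recoil limit and then $A\to\infty$ proves Eq. (11) in case (a).

***Appendix B: Single mode.*** Set $\omega_m=1$, so that $\tau=\eta^{-2/3}$. We allow any $\kappa>0$ with $\kappa\tau\to0$. For use in Appendix C, we also allow $|x|\le x_*=\sqrt{10\ln\eta}$ unless stated otherwise. We write $O(\eta^{-\infty})$ for a quantity smaller than every inverse power of $\eta$.

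*Spectral weights.* The eigenstates $|p,p'\rangle$ of $K_n$ are displaced number states of the two doubled modes. Their energies are $E_j=j-n^2\eta^2-n\Delta_0$, with $j=p-p'$. In the state $|0\rangle$, the numbers $p$ and $p'$ are independent Poisson variables with means $n^2\eta^2(N+1)$ and $n^2\eta^2N$.

Let $\pi_j$ be the distribution of $j$. Stirling's formula gives $\pi_j\lesssim1/\sigma$ for all $j$, and

$$\pi_j=\frac{1+o(1)}{\sqrt{2\pi}\,n\sigma}\exp\Big[-\frac{(j-n^2\eta^2)^2}{2n^2\sigma^2}\Big]\qquad\text{for }|j-n^2\eta^2|\le\sigma\ln\eta.\tag{B1}$$

In the window $|E_j|\le M=\eta^{3/4}$, the exponential equals $e^{-x^2/2}[1+o(1)]$. Poisson summation gives

$$\sum_j\frac1{n^2\kappa^2+E_j^2}=\frac{\pi P(q_n)}{n\kappa}\gtrsim\frac1{1+\kappa}.\tag{B2}$$

Choose $W$ with $1+\kappa\ll W\ll1/\tau$. The terms with $|E_j|>W$ contribute $O(1/W)$, a vanishing fraction of this sum. This proves Eq. (9) for bounded $x$.

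Let $\Pi$ now project onto $|K_2|\le M$. The same estimates show that $\|R_2\Pi|0\rangle\|^2$ is given by Eq. (9) throughout $|x|\le x_*$.

*Reduction to one period.* Since $e^{-2\pi(\kappa+iK_1)}=q_1$, the vector $(1-q_1)\psi$ equals the integral in Eq. (7) restricted to $0\le t\le2\pi$.

Put $d=\min(t,2\pi-t)$ and $\delta=\eta^{-3/5}$. Let $\chi$ be a smooth even cutoff that decreases from $1$ on $[-1,1]$ to $0$ outside $[-2,2]$. We split the integral with the weights $1-\chi(d/\delta)$ and $\chi(d/\delta)$.

*Away from the turning point.* For $d\ge\delta$ we have $\theta'=2\eta^2\sin^2(t/2)\gtrsim\eta^2d^2\gg M$. On the range of $\Pi$ we can therefore integrate by parts repeatedly, with the phase $\theta+K_2t/2$ and no boundary terms.

We have $\Phi(t)=e^{[1-\cos(t/2)]V}|0\rangle$, where $V=-2\sum_l\xi_l(a_l^\dagger-a_l)$ and $\|V^m|0\rangle\|\lesssim\eta^m$. It follows that $\|\partial_t^m\Phi\|\lesssim(\eta d+\eta^{1/2})^m$ for each $m$. Each derivative of the cutoff or of $(\theta'+K_2/2)^{-1}$ costs a factor $O(1/d)$. Every integration by parts thus gains a factor

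$$\frac{\kappa+d^{-1}+\eta d+\eta^{1/2}}{\eta^2d^2}\lesssim\eta^{-2/15}.$$

After projection by $\Pi$, this part is $O(\eta^{-\infty})$.

*Near the turning point.* We shift the piece near $t=2\pi$ to negative times and use Eq. (6) there. The integral then runs over $|t|\le2\delta$, with the weight $z(t)=e^{-\kappa t}$ for $t>0$ and $z(t)=q_1e^{-\kappa t}$ for $t<0$. Note that $|z|\le1$.

In the eigenbasis of $K_2$, with $m=p+p'$,

$$\langle p,p'|\Phi(t)\rangle=\langle p,p'|0\rangle\,\cos^m(t/2)\,e^{2\sigma^2\sin^2(t/2)}.\tag{B3}$$

In $\Phi(t)$, the number $m$ is Poisson distributed with mean $4\sigma^2\cos^2(t/2)=4\sigma^2-O(\eta^{4/5})$. The components with $|m-4\sigma^2|>\eta^{16/15}$ therefore have norm $O(\eta^{-\infty})$, both in $\Phi(t)$ and in $|0\rangle$. For all other components, the logarithm of the time-dependent factor in Eq. (B3) is

$$-\tfrac12(m-4\sigma^2)\sin^2(t/2)+O(mt^4)=O(\eta^{-2/15}).$$

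In addition, $\theta(t)=\mu t^3/6+O(1/\eta)$. Since $\delta\eta^{-2/15}=\tau\eta^{-1/15}$, we find

$$\Pi(1-q_1)\psi=[I(K_2)+Z]\,\Pi|0\rangle+O(\eta^{-\infty}),\qquad I(E)=\int dt\,\chi(t/\delta)\,z(t)\,e^{-i\mu t^3/6-iEt/2}.\tag{B4}$$

Here $Z$ is diagonal in the basis $|p,p'\rangle$, and $\|Z\|\lesssim\tau\eta^{-1/15}$.

We estimate $I(E)$ with van der Corput's lemma [17]. It states that if $|\phi^{(k)}|\ge L$ on an interval, with $\phi'$ monotone when $k=1$, then

$$\Big|\int dt\,e^{i\phi}f\Big|\le c_kL^{-1/k}\Big(\sup|f|+\int dt\,|f'|\Big).$$

Taking $k=3$ on each half-line gives $|I(E)|\lesssim\tau$ for all $E$.

For $|E|\le W$, the case $k=1$ bounds the contribution of $|t|>A\tau$ by $O(\tau/A^2)$. On $|t|\le A\tau$, the factor $e^{-\kappa t-iEt/2}$ tends to one. Letting $A\to\infty$ after the recoil limit gives

$$I(E)=I_0+o(\tau),\qquad I_0=c_0\tau\,(e^{-i\pi/6}+q_1e^{i\pi/6}).$$

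The energies $W<|E|\le M$ carry a vanishing fraction of $\|R_2\Pi|0\rangle\|^2$. The last term in Eq. (B4) is negligible, because $\|R_2\|^2$ is at most the sum in Eq. (B2) and $e^{-x^2/2}\ge\eta^{-5}$. Thus

$$\big\|R_2\Pi\,[(1-q_1)\psi-I_0|0\rangle]\big\|=o(\tau)\,\|R_2\Pi|0\rangle\|\qquad(|x|\le x_*).\tag{B5}$$

*High energies.* For bounded $x$, Eq. (9) gives

$$|1-q_1|^2\|R_2(1-\Pi)\psi\|^2\le\frac{|1-q_1|^2\|\psi\|^2}{M^2}\lesssim\frac{1-r^2}{\kappa\sigma M^2}\lesssim\frac1{(1+\kappa)\sigma M^2}.$$

This is $o(\tau^2)\|R_2|0\rangle\|^2$, by Eq. (B2) and $M\tau\to\infty$. The vector $R_2(1-\Pi)|0\rangle$ is likewise negligible compared with $R_2|0\rangle$. Together with Eq. (B5), this proves Eq. (11) in case (b).

***Appendix C: Large detunings.*** We keep $\omega_m=1$ and assume $\kappa\ge\kappa_0$. In

$$\|\psi\|^2=\sum_j\frac{\pi_j}{\kappa^2+E_j^2},$$

the terms with $|E_j|>|\Delta_0|/10$ contribute at most $100/\Delta_0^2$. The remaining terms have $|j-\eta^2|\ge0.9|\Delta_0|$.

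For $|x|\le x_*$, Eqs. (B1) and (B2) bound the sum of these remaining terms by a constant times $e^{-0.4x^2}/\kappa\sigma$. For $|x|>x_*$, Bernstein's inequality for a difference of Poisson variables bounds it by

$$\frac{2}{\kappa_0^2}\exp\Big[-\frac{0.81\,\Delta_0^2}{2\sigma^2+0.6|\Delta_0|}\Big],$$

which is less than $100/\Delta_0^2$ for large $\eta$. At least one of the following two alternatives therefore holds.

(i) $|x|\le x_*$ and $\|\psi\|^2\lesssim e^{-0.4x^2}/\kappa\sigma$. Equation (B5) gives

$$\|R_2\psi\|^2\ge\|R_2\Pi\psi\|^2\gtrsim\frac{\tau^2e^{-x^2/2}}{\kappa\sigma}.$$

By Eq. (4), $g^{(2)}(0)\gtrsim\Lambda e^{0.3x^2}$.

(ii) $\|\psi\|^2\le200/\Delta_0^2$. Projecting $(\kappa+iK_1)\psi=|0\rangle$ onto $|0\rangle$ gives

$$|\langle0|\psi\rangle|\ge\frac{1-\sigma\|\psi\|}{|\kappa-i\Delta_0|}.$$

On the other hand,

$$|\langle0|\psi\rangle|\le\|(2\kappa-iK_2)|0\rangle\|\,\|R_2\psi\|=2\sqrt{\kappa^2+\sigma^2+\Delta_0^2}\;\|R_2\psi\|.$$

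For $|x|\ge29$ and large $\eta$, we have $\sigma\|\psi\|\le1/2$ and $\kappa\le\sigma\le|\Delta_0|$. Equation (4) then gives $g^{(2)}(0)\ge1/(24\cdot200^2)$.

This proves Eq. (15), with $x_0=29$.
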